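\documentclass[a4paper,10pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[margin=1in]{geometry}
\usepackage{amssymb,amsmath,amsthm}

\newtheorem{thrm}{Theorem}[section]
\newtheorem{cor}[thrm]{Corollary}
\newtheorem{lma}[thrm]{Lemma}
\newtheorem{propn}[thrm]{Proposition}
\newtheorem*{thrmREP}{Theorem \ref{thrm:Roots}}
\theoremstyle{definition}
\newtheorem{defn}[thrm]{Definition}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\Af}{\mathbb{A}_f}
\newcommand{\Qb}{\overline{\mathbb{Q}}}
\newcommand{\uh}{\mathcal{H}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\FF}{\mathfrak{F}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\PP}{\mathfrak{P}}
\newcommand{\ab}{\mathrm{ab}}
\newcommand{\SL}{\operatorname{SL}_2}
\newcommand{\Gal}{\operatorname{Gal}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\Imm}{\operatorname{Im}}
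\newcommand{\hgt}{\operatorname{ht}}
\newcommand{\rk}{\operatorname{rank}}

\title{Hilbert Irreducibility at CM Points, with Derivatives}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Dvornicich and Zannier proved that a polynomial stays irreducible over $\Q^{\ab}$ at all but finitely many roots of unity, unless an isogeny of the torus forces it to factor. This paper proves the corresponding statement for the values of $j$, $j'$ and $j''$ at quadratic points. The main step is a converse to the theorem of Masser and Shimura on almost holomorphic modular functions: an algebraic function of $j$ and $\chi^*$ which takes abelian values at infinitely many CM points is itself modular for a congruence subgroup. The results are unconditional and cover all imaginary quadratic fields and all orders at once.
\end{abstract}

\section{Introduction}
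Hilbert's irreducibility theorem usually allows infinitely many exceptions. When the variable is specialised to roots of unity, there are only finitely many.

\begin{thrm}[Dvornicich--Zannier \cite{DZ}]\label{thrm:DZ}
Let $F\in\Q^{\ab}[X,T]$ have positive degree in $T$, and suppose that $F(X^n,T)$ is irreducible over $\Q^{\ab}$ for every $n\geq1$. Then $F(\zeta,T)$ is irreducible over $\Q^{\ab}$ for all but finitely many roots of unity $\zeta$.
\end{thrm}

This refines the Manin--Mumford theorem for curves in a torus: one asks only that a point lie over the field generated by the special points, rather than be special itself. Zannier \cite{Zannier} went on to study such questions on other algebraic groups.

In this paper I treat the modular counterpart, derivatives included. Here the statements of Manin--Mumford type are due to Spence. He proved Andr\'e--Oort for $j$ together with an almost holomorphic function $\chi^*$ \cite{Spence1}, and showed that a nonzero polynomial over $\Qb$ in $j,j',j''$ vanishes on only finitely many orbits of quadratic points \cite{Spence2}. For certain almost holomorphic modular functions, the irreducibility of the class polynomials was studied by Mertens and Rolen \cite{MR}. I know of no earlier analogue of Theorem \ref{thrm:DZ} for $\chi^*$ or for the derivatives of $j$.

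\subsection{Values at quadratic points}
For a quadratic point $\tau$ of the upper half plane $\uh$, write $K=K_\tau=\Q(\tau)$. Let $\Delta=\Delta(\tau)$ be the discriminant of $\End(\Z+\Z\tau)$ and $h(\Delta)$ its class number. A statement holds for \emph{almost all} quadratic $\tau$ if it holds outside finitely many $\SL(\Z)$-orbits, or equivalently whenever $|\Delta|$ is large.

Let $\FF_N$ be the field of modular functions for $\Gamma(N)$ with Fourier coefficients in $\Q(e^{2\pi i/N})$, let $\OO_N$ be the integral closure of $\Z[j]$ in $\FF_N$, and let $\FF=\bigcup_N\FF_N$. With the usual Eisenstein series and Dedekind's $\eta$, put
\[
\chi^*=\frac{E_2^*E_4E_6}{\eta^{24}},\qquad E_2^*(\tau)=E_2(\tau)-\frac{3}{\pi\Imm\tau}.
\]
The function $\chi^*$ is $\SL(\Z)$-invariant and transcendental over $\C\FF$. For a field $k\subseteq\C$ we write
\[
\M_k=k\FF(\chi^*),\qquad \M=\M_\C.
\]
The field $\M_{\Qb}$ is Galois over $\Q(j,\chi^*)$ and algebraically closed in $\M$.

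Masser \cite{Masser} showed that $\chi^*(\tau)\in\Q(j(\tau))$ for quadratic $\tau$. By the theory of complex multiplication \cite{Shimura}, every element of $\OO_N[\chi^*]$ therefore takes its value at $\tau$ in $K^{\ab}$, the maximal abelian extension of $K$.

The functions $j,j',j''$ are algebraically independent over $\C$ \cite{Mahler}. Ramanujan's differential equations give
\begin{equation}\label{eqn:Second}
j''=\xi\,j'^{\,2}+\frac{i}{\Imm\tau}\,j',\qquad\text{where}\quad \xi=\frac{7j-6912-\chi^*}{6j(j-1728)}.
\end{equation}
If $\tau$ is quadratic and $j(\tau)\neq0,1728$, then $j'(\tau)$ is transcendental (see \cite{Diaz}), while $i/\Imm\tau\in K$. So all three of $j(\tau),j'(\tau),j''(\tau)$ lie in $K^{\ab}(j'(\tau))$. This field will play the part of $\Q^{\ab}$, and passing to higher level will play the part of $X\mapsto X^n$.

\subsection{The irreducibility theorems}
If the coefficients of a polynomial $F$ are functions on $\uh$, we write $F_\tau$ for the result of evaluating them at $\tau$. Our main theorem is as follows.

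\begin{thrm}\label{thrm:Derivs}
Let $F\in\FF(j',j'')[T]$ be irreducible over $\C\FF(j',j'')$. Then for almost all quadratic $\tau$, the polynomial $F_\tau$ is defined and is irreducible over $K_\tau^{\ab}(j'(\tau))$.
\end{thrm}

Although the statement is holomorphic, $\chi^*$ cannot be kept out of it. For example, on the line $\Imm\tau=1$ the polynomial $T^2-(j''-ij')$ becomes $T^2-\xi(\tau)j'(\tau)^2$, so we must know that $\xi(\tau)$ is not a square in $K^{\ab}$. We will deduce Theorem \ref{thrm:Derivs} from its almost holomorphic version.

\begin{thrm}\label{thrm:Chi}
Let $F\in\FF(\chi^*)[T_1,\dots,T_n]$ be irreducible over $\M$. Then for almost all quadratic $\tau$, the polynomial $F_\tau$ is defined and is irreducible over $K_\tau^{\ab}$.
\end{thrm}

\begin{cor}
Let $n\geq2$, and let $G\in\Q[X,Y]$ be squarefree and of positive degree in $Y$. Then for almost all quadratic $\tau$, the number $G(j(\tau),\chi^*(\tau))$ is not an $n$th power in $K_\tau^{\ab}$.
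\end{cor}
\begin{proof}
The polynomial $T^n-G(j,\chi^*)$ is Eisenstein over $\C\FF[\chi^*]$.
\end{proof}

Both theorems come down to a statement about roots.

\begin{defn}
A polynomial $F\in\Z[X,Y,T]$ is \emph{non-modular} if it is monic of positive degree in $T$, its discriminant with respect to $T$ is nonzero, and $F(j,\chi^*,T)$ has no root in $\M$.
\end{defn}

\begin{thrm}\label{thrm:Roots}
Let $F$ be non-modular. Then for almost all quadratic $\tau$, the polynomial $F(j(\tau),\chi^*(\tau),T)$ has no root in $K_\tau^{\ab}$.
\end{thrm}

We use Siegel's bound $h(\Delta)\gg_\epsilon|\Delta|^{1/2-\epsilon}$ throughout, so the exceptional sets are not effectively bounded.

Section 2 contains the function theory: the Hecke translates of a non-modular polynomial have independent splitting fields. In Section 3 we play this independence against a Frobenius congruence, which proves Theorem \ref{thrm:Roots} whenever enough small primes split in $K$. Section 4 studies reduction at inert primes. In Section 5 we use it to show that an abelian root would itself force small primes to split, which finishes the proofs of Theorems \ref{thrm:Chi} and \ref{thrm:Roots}. The derivatives return in Section 6.

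\section{Independence of Hecke Translates}
\subsection{The congruence kernel}
Let $\widehat G$ be the completion of $\SL(\Q)$ with respect to the finite index subgroups of $\SL(\Z)$. There is an exact sequence
\[
1\longrightarrow \mathcal C\longrightarrow\widehat G\longrightarrow\SL(\Af)\longrightarrow1
\]
with $\mathcal C$ profinite \cite{Serre}. We need two classical theorems.
\begin{itemize}
\item (Mennicke \cite{Mennicke}, Serre \cite{Serre}.) For a prime $\ell$, every finite index subgroup of $\SL(\Z[1/\ell])$ is a congruence subgroup.
\item (Moore \cite{Moore}; see also \cite{PR}.) A topological central extension of $\SL(\Af)$ by a finite group is trivial if it splits over $\SL(\Q)$.
\end{itemize}

\begin{lma}\label{lma:Kernel}
Let $\ell$ be a prime. No proper open subgroup of $\mathcal C$ is normalised by the preimage of $\SL(\Q_\ell)$ in $\widehat G$.
\end{lma}
\begin{proof}
Suppose that $U$ is such a subgroup, and put $Q=\mathcal C/U$. Since $\SL(\Q_\ell)$ has no nontrivial finite quotient, its preimage acts on $Q$ by inner automorphisms. We may therefore enlarge $U$ and assume that $Q$ is simple.

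The normaliser of $U$ is open. So it contains the preimage of $\SL(\Q_\ell)\times V$ for some open subgroup $V$ of $\prod_{p\neq\ell}\SL(\Z_p)$. Let $E$ be this preimage modulo $U$, and let $E_\ell\subseteq E$ be the part lying over $\SL(\Q_\ell)$. We claim:
\begin{center}
$(*)$\quad $E_\ell\to\SL(\Q_\ell)$ has no continuous homomorphic section centralising $Q$.
\end{center}
Such a section would be unique, as $\SL(\Q_\ell)$ is perfect. Its image $S$ would thus be closed and normal in $E$, and $E/S$ would be a profinite extension of $V$ by $Q$. The group $\Gamma=\SL(\Q)\cap(\SL(\Q_\ell)\times V)$ has dense image in $E/S$. By Mennicke--Serre and strong approximation, the profinite completion of $\Gamma$ is $V$. We get surjections $V\to E/S\to V$ whose composite is the identity, so $Q=1$. This proves $(*)$.

If $Q$ is nonabelian, its centraliser in $E_\ell$ is open and maps isomorphically onto $\SL(\Q_\ell)$, against $(*)$. So $Q\cong\Z/p\Z$ for some prime $p$.

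Consider the group of continuous $\SL(\Q_\ell)$-invariant homomorphisms $\psi:\mathcal C\to\Z/p\Z$, which we now know to be nonzero. Pushing out along $\psi$ gives the class $e(\psi)$ of a central extension of $\SL(\Q_\ell)$ by $\Z/p\Z$. The map $e$ is additive, and it is injective by $(*)$ applied to $U=\ker\psi$. If $g\in\SL(\Af)$ has trivial component at $\ell$, conjugation by a lift of $g$ shows that $e(g\psi)=e(\psi)$. Hence $g\psi=\psi$, and $\psi$ is invariant under all of $\SL(\Af)$.

For $\psi\neq0$, the group $\widehat G/\ker\psi$ is then a central extension of $\SL(\Af)$ by $\Z/p\Z$, split over $\SL(\Q)$. By Moore's theorem it is a direct product. The perfect group $\SL(\Q)$ projects trivially to the factor $\Z/p\Z$, which contradicts its density.
\end{proof}

\subsection{Extensions of $\M$}
For $g\in\operatorname{GL}_2^+(\Q)$, the difference $E_2^*|_2g-E_2^*$ is a holomorphic modular form. It follows that $\operatorname{GL}_2^+(\Q)$ acts on $\M$ by composition. Each element of $\M$ lies in one of the fields $\M^{(n)}=\C\FF_n(\chi^*)$ of $\Gamma(n)$-invariants, so the action of $\SL(\Q)$ extends by continuity to $\SL(\Af)$. Both groups permute the finite Galois extensions of $\M$ inside a fixed algebraic closure. We write $\alpha_D$ for the automorphism $u(z)\mapsto u(Dz)$.

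\begin{defn}
A finite Galois extension $\mathcal E$ of $\M$ has \emph{level} $n$ if $\mathcal E=\M E$ for a Galois extension $E$ of $\M^{(n)}$ with $[E:\M^{(n)}]=[\mathcal E:\M]$.
\end{defn}

Every $\mathcal E$ has a level, and any multiple of a level is a level. Having level $n$ passes to Galois subextensions and to composita of linearly disjoint extensions. If $\mathcal E$ has level $n$, then it is stable under the closure of $\Gamma(n)$ in $\SL(\Af)$, and $\alpha_D\mathcal E$ has level $nD$.

\begin{lma}\label{lma:Rigid}
If a finite Galois extension $\mathcal E$ of $\M$ is stable under $\SL(\Q_\ell)$ for some prime $\ell$, then $\mathcal E=\M$.
\end{lma}
\begin{proof}
Let $n\geq3$ be a level, with $E$ as in the definition. Then $\mathcal E$ is stable under a finite index subgroup $\Gamma$ of $\SL(\Z[1/\ell])$, and $\Gamma$ is dense in $\SL(\R)$.

Replacing $\bar z$ by an independent variable $z'$ turns $\M$ into a field of meromorphic functions on
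\[
\Omega=\{(z,z')\in\uh\times\mathbb P^1(\C):z\neq z'\}\cong\uh\times\C,
\]
on which $\SL(\R)$ acts diagonally. The quotient $\Gamma(n)\backslash\Omega$ is an algebraic bundle of affine lines over the modular curve, with function field $\M^{(n)}$. Normalise it in $E$, and let $B\subset\Omega$ be the preimage of the branch locus. This is a proper closed analytic subset. It depends only on $\mathcal E$, because raising the level is \'etale. So $B$ is invariant under $\Gamma$, and hence under $\SL(\R)$.

The holomorphic vector fields coming from $\mathfrak{sl}_2(\R)$ therefore preserve the ideal sheaf of $B$. Over $\C$ they span the tangent space at every point of $\Omega$, so $B$ is empty.

As $\Omega$ is simply connected, $E$ is the function field of $\Gamma'\backslash\Omega$ for some $\Gamma'$ of finite index in $\Gamma(n)$. The union of all such function fields is a Galois extension of $\M$ with group $\mathcal C$, and $\widehat G$ acts on it. Thus $\mathcal E$ corresponds to an open subgroup of $\mathcal C$ normalised by the preimage of $\SL(\Q_\ell)$, and Lemma \ref{lma:Kernel} applies.
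\end{proof}

Each new prime now doubles the supply of independent fields. The device is modelled on the way Calegari, Dimitrov and Tang \cite{CDT} multiply noncongruence modular forms, which builds on an argument of Serre and Berger \cite{Berger}.

\begin{thrm}\label{thrm:Disjoint}
Let $\mathcal L$ be a finite Galois extension of $\M$ of level $N$, and let $P$ be squarefree and prime to $N$. Then the fields $\alpha_D\mathcal L$, for $D\mid P$, are linearly disjoint over $\M$.
\end{thrm}
\begin{proof}
Assume the result for $P$ and take a prime $\ell\nmid NP$. The compositum $\mathcal E$ of the $\alpha_D\mathcal L$ with $D\mid P$ has level $NP$. So each of its Galois subextensions is stable under $\SL(\Z_\ell)$. Consequently $\mathcal E\cap\alpha_\ell\mathcal E$ is stable under both $\SL(\Z_\ell)$ and its conjugate by $\alpha_\ell$. These two groups generate $\SL(\Q_\ell)$, so $\mathcal E\cap\alpha_\ell\mathcal E=\M$ by Lemma \ref{lma:Rigid}. This gives the result for $\ell P$.
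\end{proof}

\section{Split Primes}
\subsection{Arithmetic of $\chi^*$}
We recall the algebraic meaning of $\chi^*$, following Katz \cite{Katz}. Let $E$ be the elliptic curve $y^2=4x^3-g_2x-g_3$, with $\omega=dx/y$. A complement $\Lambda$ to the line of $\omega$ in $H^1_{\mathrm{dR}}(E)$ is spanned by $x\omega-\frac{e}{12}\omega$ for a unique $e$. The quantity
\[
\chi(E,\Lambda)=e\cdot\frac{E_4E_6}{\eta^{24}}(E,\omega)
\]
is independent of $\omega$, and makes sense over any $\Z[1/6]$-algebra. When $E=E_\tau=\C/(\Z+\Z\tau)$ and $\Lambda$ is the antiholomorphic line, it equals $\chi^*(\tau)$. For quadratic $\tau$, this line is the second eigenline of the endomorphism $\sqrt\Delta$.

It follows that $\chi^*(\tau)$ transforms under Galois conjugation in step with $j(\tau)$; see also \cite[Proposition 5.2]{Spence1}. In particular the $h(\Delta)$ points $(j(\tau),\chi^*(\tau))$ of discriminant $\Delta$ form one Galois orbit over $K$. We call them the \emph{CM pairs} of discriminant $\Delta$. We write $\hgt$ for the absolute logarithmic height.

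\begin{lma}\label{lma:Height}
The number $\sqrt\Delta\,\chi^*(\tau)$ is an algebraic integer. The heights of $j(\tau)$ and $\chi^*(\tau)$ are $O_\epsilon(|\Delta|^\epsilon)$.
\end{lma}
\begin{proof}
At any finite place, take a Weierstrass model with good reduction. It gives an integral basis $\omega,x_0\omega$ of de Rham cohomology, with $12(x-x_0)$ integral. In this basis $\sqrt\Delta$ acts by an integral triangular matrix with diagonal entries $\pm\sqrt\Delta$. So $e\sqrt\Delta$ is integral, which proves the first claim.

At the point attached to a reduced form $(a,b,c)$, both $|j|$ and $|\chi^*|$ are $O(\exp(\pi|\Delta|^{1/2}/a))$. The number of reduced forms with a given $a$ is $O_\epsilon(a^\epsilon\gcd(a,\Delta)^{1/2})$, so the sum of $1/a$ over all reduced forms is $O_\epsilon(|\Delta|^\epsilon)$. Now divide by $h(\Delta)$ and use Siegel's bound.
\end{proof}

The next lemma allows coefficients of unbounded height in $K$. As in \cite{Spence2}, the point is that Galois conjugation over $K$ leaves such coefficients alone.

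\begin{lma}\label{lma:Uniform}
Fix $d$. For almost all quadratic $\tau$, no nonzero $G\in K_\tau[X,Y]$ of degree at most $d$ vanishes at $(j(\tau),\chi^*(\tau))$.
\end{lma}
\begin{proof}
Such a $G$ vanishes at every CM pair of discriminant $\Delta$. Suppose this happens along a sequence with $|\Delta|\to\infty$. After scaling by complex numbers and passing to a subsequence, the polynomials converge to some $G_\infty\neq0$. Every point of $\uh$ is a limit of points of these discriminants, by equidistribution \cite{Duke,CU}. So $G_\infty(j,\chi^*)$ vanishes identically, which is impossible.
\end{proof}

\begin{lma}\label{lma:ModP}
Let $p\geq5$ be a prime with $(\Delta/p)=1$, and fix a place of $\Qb$ above $p$. Let $G\in\F_p[X,Y]$ be nonzero, of degree $d<\lfloor p/12\rfloor$. Then $G$ vanishes at the reductions of at most $dp$ of the CM pairs of discriminant $\Delta$.
\end{lma}
\begin{proof}
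By Deuring's theorems \cite[Chapter 13]{Lang}, the values of $j$ reduce to distinct ordinary invariants. At these curves $e$ is the value of the $p$-adic Eisenstein series of weight $2$ \cite[\S8.0]{Katz}, which is congruent to $E_{p+1}/E_{p-1}$. Hence $\chi^*\equiv R(j)$, where $R\in\F_p(X)$ is defined by
\[
R(j)=\frac{E_{p+1}E_4E_6}{E_{p-1}\eta^{24}}\bmod p.
\]
The degree of $R$ is at most $(p+11)/12$. Modulo $p$, the form $E_{p+1}$ has no zero in common with the Hasse invariant $E_{p-1}$ \cite{SwD}. So $R$ has a pole at each of the $\lfloor p/12\rfloor$ supersingular invariants other than $0$ and $1728$.

If $G(X,R(X))$ were zero, the leading coefficient of $G$ in $Y$ would vanish at all these poles, which its degree forbids. So $G(X,R(X))$ is a nonzero rational function of degree at most $dp$.
\end{proof}

\subsection{An auxiliary polynomial}

\begin{thrm}\label{thrm:Split}
Let $F$ be non-modular and let $C\geq1$. The following holds when $|\Delta(\tau)|$ is large in terms of $F$ and $C$. Let $k\supseteq K_\tau$ be a number field of degree at most $C$. Suppose that the primes which split completely in $k$ and do not divide $\Delta$ include
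\begin{enumerate}
\item[(i)] at least $\log|\Delta|$ primes between $\log|\Delta|$ and $(\log|\Delta|)^C$, and
\item[(ii)] a prime $p$ between $|\Delta|^{1/C}$ and $|\Delta|^{1/5}$.
\end{enumerate}
Then $F(j(\tau),\chi^*(\tau),T)$ has no root in $k^{\ab}$.
\end{thrm}

\noindent\textbf{Idea of proof.} An abelian root has $2M$ conjugates lying over small Hecke translates of $\tau$, and they fall into $M$ pairs linked by a Frobenius congruence modulo $\ell$. So $\ell$-adically, half of them determine the rest. As algebraic functions, however, all $2M$ are independent. This surplus, exponential in $M$, yields a polynomial with coefficients $0,\pm1$ whose value is too divisible by $\ell$ to be nonzero. The CM pairs then lie on a curve of small degree. The use of Frobenius congruences against the product formula goes back to Dobrowolski \cite{Dob} and Amoroso--Dvornicich \cite{AD}, and that of small split primes in Andr\'e--Oort problems to Edixhoven \cite{Edix}.

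\begin{proof}
Suppose that $y\in k^{\ab}$ is a root. Let $m=\deg_TF$ and $L=k(j(\tau),y)$. Constants $c,c_0,c_1,c_2$ depend only on $F$ and $C$, and $c$ may change from line to line.

\medskip\noindent\emph{Step 1: parameters.}
Let $\delta\in\Z[X,Y]$ be the discriminant of $F$, and write $\delta=U\,\partial_TF+VF$ with $U,V\in\Z[X,Y,T]$. We will use Newton's method in the form
\[
\mathcal N(T)=T-F(X,Y,T)\,U(X,Y,T)/\delta(X,Y).
\]
Its $r$th iterate is $W_r/\delta^{e_r}$, where $W_r\in\Z[X,Y,T]$, and $\deg W_r$ and $e_r$ are at most $c_1^r$ with $c_1\geq2$.

Let $\epsilon>0$ be a small constant, to be fixed in Step 5, and put $c_0=3+2\log_2c_1$. Choose an integer $r$ and a power of two $M=2^s$ with
\[
|\Delta|^\epsilon\leq2^r<2|\Delta|^\epsilon,\qquad c_0r\leq M<2c_0r.
\]
Take distinct primes $\ell,\ell_1,\dots,\ell_s$ from (i) and put $P=\ell_1\cdots\ell_s$. Then $P$ has $M$ divisors. Since $s=O(\log\log|\Delta|)$, we have $\ell P=|\Delta|^{o(1)}$.

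Above each of these primes choose a prime of $k$, and a Frobenius element for it in $\Gal(k^{\ab}/k)$. For $D\mid\ell P$, let $\sigma_D$ be the product of the elements attached to the primes dividing $D$. The chosen primes also determine an ideal $\mathfrak n$ of norm $\ell P$ in the order of $\tau$. After replacing $\tau$ by an equivalent point, we may assume that $\mathfrak n^{-1}(\Z+\Z\tau)=\frac1{\ell P}\Z+\Z\tau$. The reciprocity law then reads
\[
\sigma_Dj(\tau)=j(D\tau),\qquad\sigma_D\chi^*(\tau)=\chi^*(D\tau).
\]
So $y_D=\sigma_Dy\in L$ is a root of $F(j(D\tau),\chi^*(D\tau),T)$.

\medskip\noindent\emph{Step 2: a ring of functions.}
Factor $F(j,\chi^*,T)$ into monic irreducible polynomials over $\M$. Each has degree at least $2$. Let $u_1,u_2,\dots$ be the finite list consisting of $j$, $\chi^*$ and the coefficients of these factors. Each $u_i$ is integral over $\Z[j,\chi^*]$. It is therefore a polynomial in $\chi^*$ whose coefficients are modular functions of a fixed level $N$, holomorphic on $\uh$, with Fourier coefficients in a fixed number field.

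Let $S\subset\M$ be the ring generated by the $\alpha_Du_i$ for $D\mid\ell P$. Let $S_n$ be the $\Z$-span of the monomials of degree at most $n$ in these generators. We claim that
\begin{equation}\label{eqn:Rank}
\rk S_n\leq c\,n^2(\ell P)^4\qquad(n\geq1).
\end{equation}
Indeed, multiplying by a power of $\eta^{24}$ of exponent $O(n\ell P)$ removes all poles at the cusps. This carries $S_n$ into a space of almost holomorphic modular forms for $\Gamma(N\ell P)$, of weight $O(n\ell P)$ and of degree $O(n)$ in $1/(\pi\Imm z)$. The leading coefficient of such a form is a holomorphic modular form of no larger weight, and the group has index $O((\ell P)^3)$. So the valence formula bounds the complex dimension by $O(n^2(\ell P)^4)$. All the expansions have coefficients in one number field, which gives (\ref{eqn:Rank}).

For each $D\mid\ell P$, choose a monic irreducible factor $F_D$ of $F(\alpha_Dj,\alpha_D\chi^*,T)$ whose value at $\tau$ has $y_D$ as a root. Let $m_D\geq2$ be its degree, and set
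\[
R=S[T_D:D\mid\ell P]\big/\bigl(F_D(T_D):D\mid\ell P\bigr).
\]
This is a free $S$-module of rank $\mu=\prod_{D\mid\ell P}m_D$. A basis is given by the \emph{reduced} monomials, those of degree less than $m_D$ in each $T_D$. Our primes are large, so Theorem \ref{thrm:Disjoint} applies to the splitting field of $F(j,\chi^*,T)$. It shows that $R\otimes_S\M$ is a field. Hence $R$ is a domain.

Let $R'\subseteq R$ be the $S$-subalgebra generated by the $T_D$ with $D\mid P$. Its rank $\mu'$ satisfies
\[
2^M\mu'\leq\mu\leq m^{2M}.
\]
Give each $T_D$ degree $1$, and define $R_n$ and $R'_n$ like $S_n$. Reduction modulo $F_D$ does not raise degrees, so $\rk R_n\leq\mu\rk S_n$ and $\rk R'_n\leq\mu'\rk S_n$. Evaluation at $\tau$, with $T_D\mapsto y_D$, is a homomorphism $R\to\Qb$. By Lemma \ref{lma:Height} its values are integral at all places above $\ell$.

\medskip\noindent\emph{Step 3: the construction.}
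Let $A$ be an integer combination of reduced monomials. For each $D\mid P$, substitute
\[
T_{\ell D}\longmapsto\frac{W_r(\alpha_{\ell D}j,\alpha_{\ell D}\chi^*,T_D^\ell)}{\delta(\alpha_{\ell D}j,\alpha_{\ell D}\chi^*)^{e_r}}
\]
and multiply by the $m$th power of the denominator. The result $\widetilde A$ depends linearly on $A$, and lies in $R'_n$ for a fixed $n\leq c\,\ell Mc_1^r$. For large $|\Delta|$, (\ref{eqn:Rank}) gives
\[
\log_2\#\bigl(R'_n/\ell^{2^r}R'_n\bigr)\leq 2^rc_1^{2r}\mu'\,|\Delta|^{o(1)}\leq4^rc_1^{2r}\mu'<2^M\mu'\leq\mu.
\]
There are $2^\mu$ choices of $A$ with coefficients in $\{0,1\}$, so two of them have the same image in this quotient. Their difference is a nonzero $A$, with coefficients in $\{0,\pm1\}$, such that
\begin{equation}\label{eqn:Divisible}
\widetilde A\in\ell^{2^r}R'.
\end{equation}

\medskip\noindent\emph{Step 4: the value $a=A((y_D)_D)\in L$ is zero.}
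Consider the $[L:k]$ embeddings $\iota:L\to\Qb_\ell$ inducing the chosen prime of $k$ above $\ell$, each extended in any way to $\Qb$. Call $\iota$ \emph{good} if it sends $\delta(j(\ell D\tau),\chi^*(\ell D\tau))$ to a unit for every $D\mid P$.

For fixed $D$, the images of the pair $(j(\ell D\tau),\chi^*(\ell D\tau))$ run with equal multiplicity through at least $h(\Delta)/C$ CM pairs. By Lemma \ref{lma:ModP}, the proportion of embeddings which are not good is at most $MC\ell\deg\delta/h(\Delta)$. This is less than $1/2$.

The prime $\ell$ is unramified in $k(j(\tau))$, so its ramification indices in $L$ are at most $m$. Since $L/k$ is abelian, $\sigma_\ell$ acts as Frobenius at \emph{every} prime of $L$ above the chosen one. Hence for all $\iota$ and all $D\mid P$,
\[
|\iota(y_{\ell D}-y_D^\ell)|\leq\ell^{-1/m}.
\]
If $\iota$ is good, then $\mathcal N$ has integral coefficients, fixes $\iota y_{\ell D}$, and has derivative zero there. So $r$ steps starting from $\iota y_D^\ell$ land within $\ell^{-2^r/m}$ of $\iota y_{\ell D}$. Together with (\ref{eqn:Divisible}), this gives $|\iota a|\leq\ell^{-2^r/m}$.

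If $a\neq0$, the product formula now yields
\[
\hgt(a)\geq\frac{2^r\log\ell}{2Cm}\geq\frac{|\Delta|^\epsilon}{2Cm}.
\]
But Lemma \ref{lma:Height} gives $\hgt(a)\leq\log\mu+2Mm\hgt(y)=O(|\Delta|^{\epsilon/2})$. So $a=0$.

\medskip\noindent\emph{Step 5: the contradiction.}
With $c$ as in (\ref{eqn:Rank}), put $b=\lceil9c(\ell P)^4\mu\rceil$ and $n=2mMb$. The elements
\[
A^{\nu}j^{\nu'}(\chi^*)^{\nu''},\qquad 0\leq\nu\leq b,\quad0\leq\nu',\nu''\leq n,
\]
lie in $R_{3n}$ and outnumber its rank. So there is a relation $\sum_\nu G_\nu(j,\chi^*)A^\nu=0$ in $R$, with $G_\nu\in\Z[X,Y]$ not all zero. As $R$ is a domain and $A\neq0$, we may divide by a power of $A$ and assume $G_0\neq0$. Evaluating at $\tau$ shows that $G_0$ vanishes at one CM pair of discriminant $\Delta$, and hence at all of them.

We have $\deg G_0\leq2n\leq m^{2M}|\Delta|^{o(1)}\leq|\Delta|^{c_2\epsilon}$, where $c_2$ is independent of $\epsilon$. Fix $\epsilon=1/(2c_2C)$. Then $\deg G_0<\lfloor p/12\rfloor$ for the prime $p$ of (ii). Dividing $G_0$ by its content and applying Lemma \ref{lma:ModP}, we get $h(\Delta)\leq p^2\leq|\Delta|^{2/5}$. This contradicts Siegel's bound.
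\end{proof}

\subsection{From roots to factors}
Let $\mathcal A$ be the integral closure of $\Z[j,\chi^*]$ in an algebraic closure of $\M_{\Qb}$. For each quadratic $\tau$, extend evaluation at $\tau$ from $\mathcal A\cap\M$ to a homomorphism $\mathcal A\to\Qb$. A nonzero element of $\mathcal A$ divides a nonzero element of $\Z[j,\chi^*]$, so by Lemma \ref{lma:Uniform} it is nonzero at almost all $\tau$. Thus every $\varphi$ algebraic over $\Q(j,\chi^*)$ has a value $\varphi(\tau)$ at almost all $\tau$.

\begin{lma}\label{lma:Factors}
Let $k$ be a number field and $\mathcal T$ a set of quadratic points. For $\tau\in\mathcal T$, let $L_\tau$ be a field with $kK_\tau^{\ab}\subseteq L_\tau\subseteq\Qb$. Suppose that each non-modular polynomial, specialised at $\tau$, has no root in $L_\tau$ for almost all $\tau\in\mathcal T$.

If $F\in\M_k[T_1,\dots,T_n]$ is irreducible over $\M$, then $F_\tau$ is irreducible over $L_\tau$ for almost all $\tau\in\mathcal T$.
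\end{lma}
\begin{proof}
Let $\varphi\notin\M$ be algebraic over $\Q(j,\chi^*)$. Choose a nonzero $a\in\Z[j,\chi^*]$ with $a\varphi\in\mathcal A$. The minimal polynomial of $a\varphi$ over $\Q(j,\chi^*)$ is non-modular, because $\M_{\Qb}$ is Galois over that field. So $\varphi(\tau)\notin L_\tau$ for almost all $\tau\in\mathcal T$.

Normalise all polynomials to have leading coefficient $1$ for some monomial order, and write $F=\prod F_i$ with the $F_i$ absolutely irreducible. By the Bertini--Noether theorem, the $F_{i,\tau}$ are absolutely irreducible for almost all $\tau$. Any nontrivial proper factor of $F_\tau$ is then the value of a nontrivial proper subproduct of the $F_i$. Each such subproduct has a coefficient $\varphi\notin\M$, so its value is not defined over $L_\tau$.
\end{proof}

\begin{cor}\label{cor:Fixed}
Fix an imaginary quadratic field $K$ and a number field $k\supseteq K$.
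\begin{enumerate}
\item[(a)] A non-modular polynomial, specialised at $\tau$, has no root in $k^{\ab}$ for almost all $\tau\in K\cap\uh$.
\item[(b)] If $F\in\M_k[T]$ is irreducible over $\M$, then $F_\tau$ is irreducible over $k^{\ab}$ for almost all $\tau\in K\cap\uh$.
\end{enumerate}
\end{cor}
\begin{proof}
The primes splitting completely in $k$ have positive density, and only $O(\log|\Delta|)$ primes divide $\Delta$. So Theorem \ref{thrm:Split} applies with $C=\max(10,[k:\Q])$. This gives (a), and Lemma \ref{lma:Factors} gives (b).
\end{proof}

\section{Inert Primes}
When $K$ varies, the primes required by Theorem \ref{thrm:Split} could be supplied by the generalised Riemann hypothesis. The two results of this section allow us to do without it.

The first says that at a small inert prime, the conjugates of one CM point imitate every other. For $j$ alone, results of this kind are due to Michel \cite{Michel} and to Elkies, Ono and Yang \cite{EOY}. We follow the ternary form method of \cite{DSP,EOY}, keeping track of $\chi^*$, the level, the conductor and the dependence on the prime.

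The analytic input is the bound of Iwaniec \cite{Iwaniec} and Duke \cite{Duke}, which we use in the following consequence of its uniform version \cite[Theorem 1]{Waibel}. There is an absolute constant $A$ such that, if $\sum a(n)q^n$ is a cusp form of weight $3/2$ and Petersson norm $1$ on $\Gamma_0(N_1)$, with any character, then
\begin{equation}\label{eqn:Duke}
a(n)\ll_\epsilon N_1^A\,n^{13/28+\epsilon}\qquad\text{for squarefree }n>N_1.
\end{equation}
Unary theta series contribute nothing at such $n$.

\begin{thrm}\label{thrm:Inert}
Let $N\geq4$ be even. There is a constant $B_0=B_0(N)$ with the following property. Let $\tau$ and $z$ be quadratic points, and let $\ell\nmid6N$ be a prime with $(\Delta(\tau)/\ell)=(\Delta(z)/\ell)=-1$. Let $\PP$ be a place of $\Qb$ above $\ell$. Suppose that the discriminant $\Delta_0$ of $K=K_\tau$ satisfies
\[
|\Delta_0|\geq(\ell\log|\Delta(\tau)|)^{B_0}.
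\]
Then there is $\sigma\in\Gal(K^{\ab}/K)$ such that $\sigma u(\tau)\equiv u(z)\pmod\PP$ for all $u\in\OO_N[\chi^*]$.
\end{thrm}
\begin{proof}
Write $\Delta=\Delta(\tau)=f^2\Delta_0$ and $K=\Q(\sqrt{-n})$ with $n$ squarefree. Let $O$ be the order of $\tau$. Implied constants may depend on $N$.

Over $\Z[1/6N]$, the elements of $\OO_N[\chi^*]$ are regular functions of triples $(E,\beta,\Lambda)$, where $\beta$ is a basis of $E[N]$ \cite{KM} and $\Lambda$ is as in Section 3.1. Let $(\bar E,\bar\beta,\bar\Lambda)$ be the reduction at $\PP$ of the triple attached to $z$. The curve $\bar E$ is supersingular. Let $\mathbb B=\End(\bar E)\otimes\Q$. A superscript $0$ will denote the elements of trace zero.

We look for $s\in\mathbb B$ with $s^2=-n$ such that:
\begin{enumerate}
\item[(a)] for each $p\neq\ell$, some isomorphism of Tate modules $T_pE_\tau\to T_p\bar E$ carries $\sqrt{-n}$ to $s$ and respects the level structures;
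\item[(b)] $s$ preserves $\bar\Lambda$ and acts on the tangent space of $\bar E$ by $\sqrt{-n}\bmod\PP$.
\end{enumerate}
Given such an $s$, the order $\Q(s)\cap\End(\bar E)$ is $O$. By Deuring's lifting theorem \cite{Lang,Gross}, $(\bar E,\bar\beta)$ with its $O$-action is the reduction at $\PP$ of a pair $(E',\beta')$ with complex multiplication by $O$. By (b), this action is normalised, and its second eigenline reduces to $\bar\Lambda$. By (a), there is an $O$-linear isomorphism $E_\tau[N]\to E'[N]$ matching the bases. By the main theorem of complex multiplication, all pairs with these properties are conjugate over $K$ to the pair attached to $\tau$. This gives $\sigma$, so it remains to find $s$.

\medskip\noindent\emph{Local conditions.}
We replace (a) and (b) by membership of certain cosets $Y_p\subset\mathbb B_p^0$. In what follows $s^2=-n$, and for $p\neq\ell$ we write $T=T_p\bar E$ and $p^e\parallel f$.

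At $\ell$, the completed order of $z$ is the unramified quadratic extension of $\Z_\ell$, and it preserves $\bar\Lambda$. It contains a square root $s_\ell$ of $-n$, whose sign we choose so that (b) holds. Then (b) holds throughout $Y_\ell=s_\ell+\ell(\End(\bar E)\otimes\Z_\ell)^0$.

Let $p\mid N$. Choose any $s_p\in\mathbb B_p$ satisfying (a) at $p$. Write $\theta(s)$ for whichever of $s$ and $(1+s)/2$ generates the maximal order. Since $T_pE_\tau$ is free over $O\otimes\Z_p$, we have $T=\Z_pv+p^e\Z_p\theta(s_p)v$ for some $v$. Put
\[
T'=\Z_pv+\Z_p\theta(s_p)v,\qquad Y_p=s_p+2N\End(T')^0.
\]
For $s\in Y_p$, the linear map $b$ fixing $v$ and sending $\theta(s_p)v$ to $\theta(s)v$ conjugates $s_p$ to $s$. It satisfies $(b-1)T\subseteq Np^eT'\subseteq NT$. So (a) holds at $p$ for all such $s$.

Let $p\nmid N\ell$, and put $Y_p=\End(T)^0$. Here (a) says that $\Q_p(s)\cap\End(T)$ has conductor $p^e$. If its conductor is $p^{e'}$, the largest $s$-stable sublattice of $T$ has index $p^{e'}$. So if $I_\nu(s)$ counts the $s$-stable sublattices of index $p^\nu$, and $\kappa=(\Delta_0/p)$, then
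\[
\sum_\nu I_\nu(s)X^\nu=\frac{X^{e'}}{(1-X)(1-\kappa X)}.
\]
The indicator function of (a) at $p$ is therefore $I_e-(1+\kappa)I_{e-1}+\kappa I_{e-2}$. For $e=0$ this is the indicator function of $Y_p$. For $e>0$ it is a linear combination of indicator functions of conjugates of $Y_p$. Its coefficients have sum $p^e(1-\kappa/p)$, and their absolute values have sum at most $p^e(1+1/p)^2(1-1/p)^{-1}$.

For $g\in(\mathbb B\otimes\Af)^\times$, let
\[
Y^g=\{s\in\mathbb B^0:s\in g_pY_pg_p^{-1}\text{ for all }p\},\qquad r(g)=\#\{s\in Y^g:s^2=-n\}.
\]
Each $Y^g$ is a coset of $2N\ell\mathcal R^0$ in $\mathcal R^0$, for some maximal order $\mathcal R$. We have shown that the number of solutions of (a) and (b) is at least a finite sum $\sum_gc_gr(g)$, where $\sum c_g>0$ and
\begin{equation}\label{eqn:Weights}
\sum|c_g|\leq\prod_{p\mid f}(1-1/p)^{-4}\sum c_g\ll\log|\Delta|\sum c_g.
\end{equation}

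\medskip\noindent\emph{The $r(g)$ are nearly equal.}
The theta series of $Y^g$ for the reduced norm is a modular form of weight $3/2$ on $\Gamma_1(N_1)$, with $N_1\ll\ell^3$ \cite{Shimura2}. Its values at the cusps are Gauss sums which depend only on the local isometry classes of $Y^g$. So the difference of two such series is a cusp form.

By Poisson summation, the expansion of each series at any cusp is a sum over the dual lattice with coefficients bounded by $1$. The difference thus has Petersson norm $\ll\ell^{O(1)}$. Decomposing it according to characters and applying (\ref{eqn:Duke}), we find
\begin{equation}\label{eqn:Close}
|r(g)-r(g')|\ll_\epsilon\ell^{O(1)}n^{13/28+\epsilon}.
\end{equation}

\medskip\noindent\emph{Some $r(g)$ is large.}
As $\ell$ is inert, we can embed $K$ in $\mathbb B$. Let $s$ be the image of $\sqrt{-n}$. By Skolem--Noether there is $g$ with $s\in Y^g$, and then $s\in Y^{tg}$ for every finite id\`ele $t$ of $K$.

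The product of the $Y_p$ is normalised by the group $U$ of units congruent to $1$ modulo $2N\ell$ in an ad\`elic maximal order. There are $O(\ell^5)$ double cosets $\mathbb B^\times g_0U$. Let $t$ run over representatives of the class group of $K$. Then some double coset contains $\gg h(\Delta_0)\ell^{-5}$ of the elements $tg$.

If $tg\in bg_0U$ with $b\in\mathbb B^\times$, then $b^{-1}sb\in Y^{g_0}$. If $t$ and $t'$ give the same vector, then $b'\in K^\times b$, so $t'/t$ lies in $K^\times$ times a compact subgroup of the finite id\`eles. Then $t$ and $t'$ have the same class. Hence
\[
r(g_0)\gg h(\Delta_0)\ell^{-5}\gg_\epsilon n^{1/2-\epsilon}\ell^{-5}.
\]
With (\ref{eqn:Weights}) and (\ref{eqn:Close}), this shows that $\sum c_gr(g)>0$ once $B_0$ is large enough.
\end{proof}

The second result provides two CM points at which a non-modular equation behaves differently modulo $\ell$. It stands in for Ihara's theorem \cite{Ihara} on the splitting of supersingular points in unramified covers of modular curves, which does not apply to our ramified covers of a surface.

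\begin{propn}\label{propn:Test}
Let $F$ be non-modular, and let $\Phi\in\OO_N[\chi^*][T]$ be a monic factor of $F(j,\chi^*,T)$ which is irreducible over $\M$. There are points $z_1,z_2\in\Q(i)\cap\uh$ and a set $\mathcal P$ of primes, of positive density, with the following properties. Each $\ell\in\mathcal P$ is congruent to $-1$ modulo $4N$ and prime to $3\Delta(z_1)\Delta(z_2)$. Moreover, modulo some place $\PP$ above $\ell$,
\begin{itemize}
\item $\Phi_{z_1}$ has distinct roots, all lying in $\F_{\ell^2}$;
\item $\Phi_{z_2}$ has no root in $\F_{\ell^2}$.
\end{itemize}
\end{propn}
\begin{proof}
Take any $z_1\in\Q(i)\cap\uh$ for which $\Phi_{z_1}$ is separable.

Let $\Phi^\sharp$ be obtained from $\Phi$ by conjugating all Fourier coefficients and then substituting $z\mapsto-1/z$. These operations fix $j$ and $\chi^*$, so $\Phi^\sharp$ also divides $F(j,\chi^*,T)$. Let $r\equiv1\pmod4$ be a large prime and put $\Psi=\alpha_r\Phi^\sharp\in\M_\Q[T]$. On the semicircle $|z|^2=1/r$ we have $-\bar z=-1/(rz)$, so there $\Psi_z$ is the complex conjugate of $\Phi_z$.

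By Theorem \ref{thrm:Disjoint}, the Galois group of $\Phi\Psi$ over $\M$ is the product $G_\Phi\times G_\Psi$ of the two separate groups. Choose a Galois number field $k$ which contains $e^{2\pi i/4N}$ and the roots of $\Phi_{z_1}$, and is so large that the group over $\M_k$ is the same.

Apply Corollary \ref{cor:Fixed}(b) to a Galois resolvent of $\Phi\Psi$. It shows that $\Phi_z\Psi_z$ is separable, with group $G_\Phi\times G_\Psi$ over $k^{\ab}$, for almost all $z\in\Q(i)\cap\uh$. The points of $\Q(i)$ are dense in the semicircle, while the exceptions form a discrete subset of $\uh$. So we can pick such a point $z_2$ on the semicircle.

The group $G_\Phi$ is transitive of degree at least $2$, so by Jordan's theorem it has an element without fixed points. Hence there is $\rho\in\Gal(\Qb/k^{\ab})$ which moves every root of $\Phi_{z_2}$ and fixes the complex conjugate of every root. Let $c$ be complex conjugation and $g=c\rho$. Then $g$ inverts $e^{2\pi i/4N}$. Its square $(c\rho c)\rho$ fixes every root of $\Phi_{z_1}$ and no root of $\Phi_{z_2}$.

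Take a finite Galois extension of $\Q$ containing $k$ and all these roots. Let $\mathcal P$ consist of the sufficiently large primes for which $g$ is a Frobenius element there. Chebotarev's theorem completes the proof.
\end{proof}

\section{Assembling the Argument}
We now return to the statement about roots.

\begin{thrmREP}
Let $F$ be non-modular. Then for almost all quadratic $\tau$, the polynomial $F(j(\tau),\chi^*(\tau),T)$ has no root in $K_\tau^{\ab}$.
\end{thrmREP}
\begin{proof}
Suppose that $y\in K^{\ab}$ is a root and that $|\Delta|$ is large. The root is simple by Lemma \ref{lma:Uniform}. So it belongs to exactly one of the monic irreducible factors $\Phi$ of $F(j,\chi^*,T)$ over $\M$. There are finitely many of these, and we may treat them one at a time.

All the factors are defined over $\M_k$ for some Galois number field $k$. The finitely many fields $K\subseteq k$ are dealt with by Corollary \ref{cor:Fixed}(a), so assume $K\not\subseteq k$. Then $\Gal(\Qb/K)$ surjects onto $\Gal(k/\Q)$. Passing to commutator subgroups, $\Gal(\Qb/K^{\ab})$ surjects onto
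\[
\Gal(k\Q^{\ab}/\Q^{\ab})=\Gal(\M_k/\M_\Q).
\]
Since it fixes $y$, it fixes $\Phi$. So $\Phi$ is defined over $\M_\Q$. Its coefficients are integral over $\Z[j,\chi^*]$, and therefore lie in $\OO_N[\chi^*]$ for some even $N\geq4$. Take $z_1,z_2,\mathcal P$ from Proposition \ref{propn:Test} and $B_0$ from Theorem \ref{thrm:Inert}.

\medskip\noindent\emph{Claim. If $\ell\in\mathcal P$ does not divide $\Delta$, and $(\ell\log|\Delta|)^{B_0}\leq|\Delta_0|$, then $\ell$ splits in $K$.}

\medskip
Suppose instead that $\ell$ is inert. Theorem \ref{thrm:Inert} gives $\sigma_1,\sigma_2\in\Gal(K^{\ab}/K)$ with
\[
\sigma_1\Phi_\tau\equiv\Phi_{z_1},\qquad\sigma_2\Phi_\tau\equiv\Phi_{z_2}\pmod\PP.
\]
Let $\phi\in\Gal(K^{\ab}/K)$ be a Frobenius element at $\PP$, acting on the residue field by $x\mapsto x^{\ell^2}$. By Shimura reciprocity \cite[Chapter 6]{Shimura}, it acts on the values of $\OO_N$ at $\tau$ through the scalar matrix $\ell^{\pm1}\equiv-1\pmod N$, that is, trivially. So $\phi$ fixes the coefficients of $\Phi_\tau$ and of its conjugates.

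Thus $\sigma_1y$ and $\phi\sigma_1y$ are both roots of $\sigma_1\Phi_\tau$. The roots of $\Phi_{z_1}$ modulo $\PP$ are distinct and lie in $\F_{\ell^2}$, so $\phi\sigma_1y=\sigma_1y$. Since the Galois group is abelian, it follows that $\phi\sigma_2y=\sigma_2y$. Then $\sigma_2y$ reduces to a root of $\Phi_{z_2}$ in $\F_{\ell^2}$. There is no such root, and the claim is proved.

\medskip
Now let $X\geq\log|\Delta|$. We show that, for a constant $B\geq2$ depending only on $F$, at least $X$ primes between $X$ and $X^B$ split in $K$ and do not divide $\Delta$. At most $3X$ primes are less than $X$ or divide $\Delta$, so we may discard those.

If $|\Delta_0|\geq X^{3B_0}$, the claim applies to all remaining primes of $\mathcal P$ up to $X^2$, and there are $\gg X^2/\log X$ of them.

If $|\Delta_0|<X^{3B_0}$, we use Linnik's theorem \cite[Corollary 18.8]{IK}. It gives an absolute constant $B_1$ such that, for large $x\geq q^{B_1}$, at least $x^{1/2}$ primes up to $x$ are congruent to $1$ modulo $q$. Take $q=|\Delta_0|$ and $x=X^B$ with $B$ large. All of these primes split in $K$.

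Finally, take $X=\log|\Delta|$ and $X=|\Delta|^{1/(5B)}$ in turn. We find that hypotheses (i) and (ii) of Theorem \ref{thrm:Split} hold for the field $K$, with $C=5B$. That theorem contradicts the existence of $y$.
\end{proof}

Theorem \ref{thrm:Chi} now follows from Lemma \ref{lma:Factors}, with $k=\Q$ and $L_\tau=K_\tau^{\ab}$.

\section{Restoring the Derivatives}
The new feature of (\ref{eqn:Second}) is the term $t_\tau=i/\Imm\tau$. It is not invariant under $\SL(\Z)$, and Galois conjugation does not carry it to the corresponding term at a conjugate point. Following Spence \cite{Spence2}, we treat it as a parameter in $K$, and rely on a statement which is uniform in that parameter.

\begin{proof}[Proof of Theorem \ref{thrm:Derivs}]
Put $w=j'$ and $v=j''/j'$, and regard these as indeterminates over $\C\FF$. At a quadratic point with $j(\tau)\neq0,1728$, the value of $w$ is transcendental, and (\ref{eqn:Second}) says that
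\[
v=\xi(\tau)w+t_\tau.
\]
So specialising at $\tau$ amounts to evaluating the coefficients in $\FF$ and then restricting to this line.

Let $d\in\FF[w,v]$ be nonzero, with top homogeneous part $d_0$. Then $d_0(1,\xi)$ is a nonzero element of $\M_\Q$, so $d$ specialises to a nonzero polynomial in $w$ for almost all $\tau$. Hence $F_\tau$ is defined for almost all $\tau$, and after rescaling $T$ we may assume that $F\in\FF[w,v,T]$ is monic in $T$. By Gauss's lemma $F$ is irreducible over $\C\FF$, and hence over its purely transcendental extension $\M$. We must prove that
\begin{equation}\label{eqn:Line}
F_\tau\bigl(w,\xi(\tau)w+t_\tau,T\bigr)
\end{equation}
is irreducible in $K^{\ab}[w,T]$ for almost all $\tau$.

Write $F=\prod F_i$, with the $F_i$ absolutely irreducible and monic in $T$. Their coefficients are algebraic over $\Q(j)$. By Theorem \ref{thrm:Chi} and Bertini--Noether, for almost all $\tau$ the group $\Gal(\Qb/K^{\ab})$ permutes the $F_{i,\tau}(w,v,T)$ transitively.

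If $t$ is a new indeterminate, then $\xi$ and $t$ are algebraically independent over $\Q(j)$, so $v=\xi w+t$ is a generic line. By Bertini's theorem \cite[Th\'eor\`eme 6.3]{Jou}, the polynomials $F_i(w,\xi w+t,T)$ are absolutely irreducible. They are also distinct. By Bertini--Noether again, there is a nonzero $G\in\Z[X,Y,t]$ such that both properties survive specialisation whenever
\[
G(j(\tau),\chi^*(\tau),t_\tau)\neq0.
\]
The line is defined over $K^{\ab}$. So when this inequality holds, $\Gal(\Qb/K^{\ab})$ permutes the distinct absolutely irreducible factors of (\ref{eqn:Line}) transitively, and (\ref{eqn:Line}) is irreducible.

Since $t_\tau\in K$, Lemma \ref{lma:Uniform} shows that the inequality holds for almost all those $\tau$ with $G(X,Y,t_\tau)\neq0$. This leaves the points at which $t_\tau$ takes one of finitely many imaginary quadratic values $t_0$.

Fix such a $t_0$, and note that $t_0\in\FF$. Since $\M=\C\FF(\xi)$, the substitution $v\mapsto\xi w+t_0$ is an isomorphism from $\C\FF(w,v)$ onto $\M(w)$. So
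\[
F(w,\xi w+t_0,T)\in\FF(\chi^*)[w,T]
\]
is irreducible over $\M$. Its value at a point with $t_\tau=t_0$ is (\ref{eqn:Line}), and a last application of Theorem \ref{thrm:Chi} completes the proof.
\end{proof}

\end{document}
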